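\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inter}{\operatorname{int}}
\allowdisplaybreaks

\title{\bfseries Exact rates of normal approximation for polyconvex excursion sets of Poisson shot noise processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
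We study geometric functionals of excursion sets of Poisson shot noise processes with concave, compactly supported kernels. The asymptotic variance is shown to be positive for every non-zero linear combination of intrinsic volumes, and its vanishing is characterised for general functionals. We prove the Berry--Esseen bound in Kolmogorov distance under a third moment condition on the supports, which cannot be weakened. Assuming only second moments, we determine the exact order of this distance up to the inverse square root of the volume of the window. The rates appear to be new even for the Boolean model. They rest on a second order Poincar\'e inequality for general Poisson functionals, which bounds the Kolmogorov distance by the same three terms as the Wasserstein distance.
\end{abstract}

\section{Introduction and model}
\subsection{General introduction}
A Poisson shot noise process is a superposition of signals placed at the points of a Poisson process. Its excursion set, the region where the total signal reaches a given level, is a basic model for coverage. Let $(\MM,\mathcal F_\MM,\Q)$ be a probability space of marks, let $\gamma>0$ and let $\eta$ be a Poisson process on $\R^d\times\MM$ with intensity measure $\lambda=\gamma\lambda_d\otimes\Q$, where $\lambda_d$ is Lebesgue measure. Given kernels $g_m:\R^d\to[0,\infty)$, a level $u>0$ and a point configuration $\nu$, put
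\[
f_\nu(y)=\sum_{(x,m)\in\nu}g_m(y-x),\qquad Z_u(\nu)=\{y\in\R^d:f_\nu(y)\geq u\},\qquad Z_u=Z_u(\eta).
\]
We observe $Z_u$ in $W_r=rW$, where $W$ is compact and convex with interior points, and write $w_r=\lambda_d(W_r)$. Our subject is the distribution of $\varphi(Z_u\cap W_r)$ as $r\to\infty$ for a geometric functional $\varphi$, such as an intrinsic volume.

Central limit theorems and variance bounds for particular functionals, namely volume, perimeter and Euler characteristic, are given under various assumptions in \cite{BST12,L19,LPY22,ST22}. The work closest to ours is that of Trapp \cite{T24}, who introduced the model of Section \ref{sec:model} and treated all geometric functionals at once. Provided that the asymptotic variance is positive, \cite[Theorem 3.7]{T24} gives asymptotic normality if the intrinsic volumes of the supports of the kernels have two moments. It gives the rate $w_r^{-1/2}$ in Wasserstein distance if they have three moments, and in Kolmogorov distance if they have four.

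We improve this theorem in three ways. First, we remove the assumption on the variance for all non-zero linear combinations of intrinsic volumes, and we give a necessary and sufficient condition for it in general. Second, we obtain the Kolmogorov rate $w_r^{-(k-2)/2}$ from moments of any order $k\in[2,3]$, so that three moments suffice for $w_r^{-1/2}$. Third, we prove upper and lower bounds which match up to a term of order $w_r^{-1/2}$ for every geometric functional with positive asymptotic variance. They show that our moment conditions are optimal.

After the description of the model, Section 2 collects the tools and states two new results on general Poisson functionals. Section 3 contains the results on excursion sets and Section 4 their proofs. The two general results are proved in the appendix.

\subsection{The model}\label{sec:model}
We keep the assumptions of \cite{T24}. Let $\mathcal K^d$ be the family of compact convex subsets of $\R^d$ and $\mathcal K^d_\circ$ the subfamily of those with interior points. Let $\mathcal G$ consist of all $g:\R^d\to[0,\infty)$ whose closed support $K_g$ belongs to $\mathcal K^d_\circ$ and whose restriction to $K_g$ is continuous and concave. With the $L^1$-distance, $\mathcal G$ is a separable metric space. We assume that $m\mapsto g_m$ is a measurable map into $\mathcal G$. We write $K_m=K_{g_m}$, $K(\hat x)=K_m+x$ for $\hat x=(x,m)$, and $\hat K_j=K(\hat x_j)$.

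The size of a kernel is measured by
\[
v(m)=\lambda_d(K_m^+)\geq1,\qquad\text{where }K^+=K+B^d(\mathbf 0,\sqrt d)
\]
and $B^d(x,t)$ is the closed ball with centre $x$ and radius $t$. For real $k\geq 2$ we consider the condition
\begin{align}\label{eq:moment}
\int_\MM v(m)^k\,\Q(\dd m)<\infty.
\end{align}
By Steiner's formula it says that all intrinsic volumes of $K_m$ have a finite $k$-th moment. \emph{Condition \eqref{eq:moment} with $k=2$ is assumed throughout.} Then $S_A=\{\hat x:K(\hat x)\cap A\neq\emptyset\}$ has finite $\lambda$-measure for $A\in\mathcal K^d$. Whenever $\nu(S_A)<\infty$, the set $Z_u(\nu)\cap A$ is polyconvex, that is, a finite union of members of $\mathcal K^d$ \cite[Proposition 1.1]{T24}. For finite $\nu$ the set $Z_u(\nu)$ itself is polyconvex.

\subsection{Comparison to results for the Boolean model}
If $g_m\geq u$ on $K_m$ for all $m$, then $Z_u$ is the Boolean model with grains $K_m$. In this case Hug, Last and Schulte \cite{HLS16} proved the central limit theorem and the positive definiteness of the asymptotic covariance matrix of the intrinsic volumes. The rate $w_r^{-1/2}$ is known under third moments in Wasserstein distance \cite[Theorem 22.7]{LP18} and under fourth moments in Kolmogorov distance \cite{BST22,SY19}. To our knowledge this gap had not been closed. If the second moment is infinite, stable limits occur already for the volume \cite{BDS25}, so our standing assumption cannot be dropped.

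\section{Preliminaries}
\subsection{Geometric functionals and their difference operators}
A \emph{geometric functional} is a measurable real function $\varphi$ on the polyconvex sets which is translation invariant, is bounded on the compact convex subsets of $[0,1]^d$, and satisfies $\varphi(\emptyset)=0$ and $\varphi(A\cup B)+\varphi(A\cap B)=\varphi(A)+\varphi(B)$. The intrinsic volumes $V_0,\dots,V_d$ are examples. On $\mathcal K^d_\circ$ they are positive and continuous in the Hausdorff metric, and $V_0=1$. We use from \cite{SW08} that for $K,K'\in\mathcal K^d$,
\begin{gather}
V_j(K)\leq C(i,j)V_i(K)^{j/i},\qquad 1\leq i<j\leq d,\label{eq:iso}\\
\int V_d((K+x)\cap K')\,\dd x=V_d(K)V_d(K').\label{eq:transl}
\end{gather}

For a function $F$ of a configuration let $D_xF(\nu)=F(\nu+\delta_x)-F(\nu)$, and let $D^n$ denote the iterated operator. The set $Z_u(\nu+\delta_{\hat x})$ is the union of $Z_u(\nu)$ and $Z_u(\nu+\delta_{\hat x})\cap K(\hat x)$, and these two sets intersect in $Z_u(\nu)\cap K(\hat x)$. As observed in \cite[Lemma 4.3]{T24}, additivity therefore gives
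\begin{align}\label{eq:local}
D^n_{\hat x_1,\dots,\hat x_n}\varphi(Z_u(\nu)\cap A)=D^n_{\hat x_1,\dots,\hat x_n}\varphi(Z_u(\nu)\cap A\cap\hat K_1\cap\dots\cap\hat K_n)
\end{align}
for $A\in\mathcal K^d$ with $\nu(S_A)<\infty$. The other facts we take from \cite{T24} are contained in Lemmas 4.2 and 4.3 and Theorem 3.4 there. For a random variable, $\|\cdot\|_k$ is the $L^k(\p)$-norm.

\begin{theorem}[Trapp]\label{thm:trapp}
Let $\varphi$ be a geometric functional. Then $\varphi(Z_u\cap W_r)$ is square integrable, and for $n,k\in\N$ there is a constant $C$, independent of $r\geq1$ and of the points, such that
\begin{align}\label{eq:Dmoment}
\|D^n_{\hat x_1,\dots,\hat x_n}\varphi(Z_u\cap W_r)\|_k\leq C\,V_d(\hat K_1^+\cap\dots\cap\hat K_n^+\cap W_r^+).
\end{align}
As $r\to\infty$, the quotient $\Var[\varphi(Z_u\cap W_r)]/w_r$ converges to the finite number
\begin{align}\label{eq:sigma}
\sigma_0=\sum_{n=1}^\infty\frac{\gamma}{n!}\iint\big(\E D^n_{(\mathbf 0,m),\hat x_2,\dots,\hat x_n}\varphi(Z_u\cap K_m)\big)^2\,\lambda^{n-1}(\dd(\hat x_2,\dots,\hat x_n))\,\Q(\dd m).
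\end{align}
\end{theorem}

\subsection{Normal approximation of Poisson functionals}\label{sec:general}
Let $\xi$ be a Poisson process with $\sigma$-finite intensity measure $\mu$ on a measurable space $\mathbb X$. Every square integrable $F=F(\xi)$ has the Fock space representation \cite[Theorem 18.6]{LP18}
\begin{align}\label{eq:fock}
\E[F^2]=(\E F)^2+\sum_{n=1}^\infty\frac1{n!}\int(\E D^nF)^2\,\dd\mu^n.
\end{align}
Every integrable $F$ satisfies the Poincar\'e inequality $\Var[F]\leq\E\int(D_xF)^2\mu(\dd x)$ \cite[Corollary 18.8]{LP18}. We write $F\in\mathbb D$ if the right-hand side is finite.

Let $N$ be a standard Gaussian random variable independent of $\xi$, with distribution function $\Phi$. The Kolmogorov distance $d_K(X,Y)$ is the supremum of $|\p(X\leq z)-\p(Y\leq z)|$ over $z\in\R$. The Wasserstein distance $d_W(X,Y)$ is the supremum of $|\E f(X)-\E f(Y)|$ over all $1$-Lipschitz $f$. For $F\in\mathbb D$ and $\eps>0$ define
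\begin{align*}
\gamma_1&=2\Big[\int\big(\E[(D_{x_1}F)^2(D_{x_2}F)^2]\;\E[(D^2_{x_1,y}F)^2(D^2_{x_2,y}F)^2]\big)^{1/2}\mu^3(\dd(x_1,x_2,y))\Big]^{1/2},\\
\gamma_2&=\Big[\int\E[(D^2_{x_1,y}F)^2(D^2_{x_2,y}F)^2]\,\mu^3(\dd(x_1,x_2,y))\Big]^{1/2},\\
\Lambda(\eps)&=\E\int(D_xF)^2\min\{1,|D_xF|/\eps\}\,\mu(\dd x).
\end{align*}
Note that $\Lambda(1)\leq\gamma_3:=\E\int|D_xF|^3\mu(\dd x)$.

\begin{theorem}\label{thm:poincare}
Let $F\in\mathbb D$ with $\E F=0$ and $\Var[F]=1$. Then
\[
d_K(F,N)\leq17\gamma_1+12\gamma_2+8\Lambda(1)\qquad\text{and}\qquad d_W(F,N)\leq\gamma_1+\gamma_2+2\Lambda(1).
\]
\end{theorem}

The new assertion is the first one. Last, Peccati and Schulte \cite{LPS16} proved $d_W(F,N)\leq\gamma_1+\gamma_2+\gamma_3$, and a truncated version is in \cite{BPT20}. The Kolmogorov bound of \cite{LPS16} has three additional terms, among them $(\E\int(D_xF)^4\mu(\dd x))^{1/2}$. This term is responsible for the fourth moment conditions in \cite{BST22,T24}, and it remains in the recent refinement by Trauthwein and Yukich \cite{TY26}. The bounds of Trauthwein \cite{Tr22} need fewer moments but lose in the rate. For a compound Poisson sum with intensity $T$ and jumps having a third moment they give $T^{-1/3}$ in Kolmogorov distance, whereas Theorem \ref{thm:poincare} gives $T^{-1/2}$.

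The second result compares $F$ with its projection on the first chaos, completed by an independent Gaussian variable. Let $h(x)=\E D_xF$, so that $\int h^2\dd\mu\leq1$ by \eqref{eq:fock} if $\Var[F]=1$. With $I_1$ denoting the integral with respect to $\xi-\mu$, put
\begin{align}
Y&=I_1(h)+\tau N,\qquad\tau^2=1-\int h^2\,\dd\mu,\label{eq:Y}\\
\Delta&=\int\min\{h^2,h^4\}\,\dd\mu+\Big|\int h^3\1\{|h|\leq1\}\,\dd\mu\Big|,\label{eq:Delta}\\
\beta&=\int\big(|h(x)|\Var[D_xF]+\E|D_xF-h(x)|^3\big)\,\mu(\dd x).\nonumber
\end{align}

\begin{theorem}\label{thm:chaos}
Let $F$ be as in Theorem \ref{thm:poincare} and let $\eps\in(0,\frac12]$ satisfy $\Lambda(\eps)\leq\frac1{16}$. Then, with an absolute constant $C$,
\[
d_K(F,Y)\leq C(\gamma_1+\gamma_2+\beta+\eps),\qquad d_K(Y,N)\leq C(\Delta+\eps),\qquad\Delta\leq C(d_K(Y,N)+\Delta^2).
\]
\end{theorem}

The quantity $\Delta$ is the analogue of the one by which Hall \cite{H82} characterised the rate of convergence for sums of independent random variables (see also \cite{HB84}). The last two inequalities follow that classical pattern.

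\section{Main results}
We begin with the positivity of the asymptotic variance.

\begin{theorem}\label{thm:variance}
Let $\varphi$ be a geometric functional and let $u>0$.
\begin{enumerate}
\item[a)] We have $\sigma_0=0$ if and only if, for every $n\in\N$,
\begin{align}\label{eq:degenerate}
\varphi(Z_u(\delta_{\hat x_1}+\dots+\delta_{\hat x_n}))=0\quad\text{for $\lambda^n$-almost all }(\hat x_1,\dots,\hat x_n).
\end{align}
\item[b)] If $\varphi$ is continuous on $\mathcal K^d_\circ$ and $\varphi(P)\neq0$ for all $P\in\mathcal K^d_\circ$ of sufficiently small diameter, then $\sigma_0>0$. In particular, $\sigma_0>0$ for $\varphi=\sum_{i=0}^d\alpha_iV_i$ whenever $(\alpha_0,\dots,\alpha_d)\neq\mathbf 0$.
\end{enumerate}
\end{theorem}

\begin{rema}\normalfont
By b), the asymptotic covariance matrix of $V_0,\dots,V_d$ is positive definite for all kernel distributions, levels and intensities. The criteria in \cite[Proposition 3.5]{T24} require that, with positive probability, either $\varphi(\{g_m\geq u\})\neq0$, or $g_m$ is strictly concave and bounded by $u$. They do not cover, for example, $g_m=\frac u2\1_{K_m}$, or $g_m(y)=\max\{1-\|y\|,0\}$ with $u>1$. Part b) also applies to every mixed volume that is not identically zero.

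Some condition on $\varphi$ is needed. Let $d=2$ and $\varphi(K)=\int\theta_1^2\theta_2^2\,S_1(K,\dd\theta)$, where $S_1$ is the area measure. This functional vanishes on unions of axis-parallel rectangles, so $\sigma_0=0$ for $g_m=u\1_{[0,1]^2}$.
\end{rema}

From now on $c$ and $C$ denote positive constants which may depend on the model, on $W$ and on $\varphi$, but not on $r$. We write $a_r\asymp b_r$ if $ca_r\leq b_r\leq Ca_r$ for large $r$. Let
\[
s_r^2=\Var[\varphi(Z_u\cap W_r)],\qquad F_r=\frac{\varphi(Z_u\cap W_r)-\E\varphi(Z_u\cap W_r)}{s_r}.
\]

\begin{theorem}\label{thm:clt}
Let $\varphi$ be a non-zero linear combination of intrinsic volumes, or any other geometric functional with $\sigma_0>0$. For large $r$,
\[
d_K(F_r,N)+d_W(F_r,N)\leq C\ell_r,\qquad\text{where }\ \ell_r=\int_\MM\min\Big\{\frac{v^3}{\sqrt{w_r}},\,v^2,\,vw_r\Big\}\,\dd\Q\to0.
\]
If \eqref{eq:moment} holds for some $k\in[2,3]$, then $\ell_r\leq Cw_r^{-(k-2)/2}$. In particular, $d_K(F_r,N)\leq C/\sqrt{w_r}$ if \eqref{eq:moment} holds for $k=3$.
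\end{theorem}

The next theorem identifies the true size of the error, again under second moments only. Let $Y_r$ and $\Delta_r$ be given by \eqref{eq:Y} and \eqref{eq:Delta} with $\mu=\lambda$ and $h_r(\hat x)=\E D_{\hat x}F_r$.

\begin{theorem}\label{thm:exact}
Let $\varphi$ be as in Theorem \ref{thm:clt}.
\begin{enumerate}
\item[a)] For large $r$ we have $d_K(F_r,Y_r)\leq Cw_r^{-1/2}$.
\item[b)] We have $d_K(F_r,N)+w_r^{-1/2}\asymp\Delta_r+w_r^{-1/2}$.
\item[c)] If $\varphi$ is integer-valued, for instance the Euler characteristic, then $d_K(F_r,N)\asymp\Delta_r+w_r^{-1/2}$.
\end{enumerate}
\end{theorem}

Part b) does not decide whether cancellations can make $d_K(F_r,N)$ of smaller order than $w_r^{-1/2}$. It does decide when the order $w_r^{-1/2}$ is reached. For the volume the criterion is explicit.

\begin{coro}\label{cor:volume}
Let $\varphi=V_d$ and $e(m)=\int_{\R^d}\p(u-g_m(y)\leq f_\eta(\mathbf 0)<u)\,\dd y$. Then $d_K(F_r,N)=O(w_r^{-1/2})$ if and only if $\int e^3\,\dd\Q<\infty$. For the Boolean model this condition reads $\int V_d(K_m)^3\,\Q(\dd m)<\infty$.
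\end{coro}

Between two and three moments, the bound of Theorem \ref{thm:clt} is attained by every Boolean model of balls.

\begin{example}\label{ex:balls}
Let $\MM=(0,\infty)$, $g_m=u\1_{B^d(\mathbf 0,m)}$ and $\varphi=V_d$. If $\int m^{2d}\,\Q(\dd m)<\infty=\int m^{3d}\,\Q(\dd m)$, then $d_K(F_r,N)\asymp\ell_r$. If $\Q(\{m:m^d>t\})$ is of order $t^{-\alpha}$, this rate is $w_r^{-(\alpha-2)/2}$ for $2<\alpha<3$ and $w_r^{-1/2}\log w_r$ for $\alpha=3$.
\end{example}

\section{Proofs}
\subsection{Variance}
The idea behind Theorem \ref{thm:variance} b) is that many almost identical kernels, placed on top of each other, act like one grain of a Boolean model. Two such stacks can be made to overlap in a small convex body, on which $\varphi$ would have to vanish if $\sigma_0=0$. Since \eqref{eq:degenerate} holds only almost everywhere, we need a continuity statement. For $\mathbf g=(g_1,\dots,g_n)\in\mathcal G^n$ and $J\subseteq\{1,\dots,n\}$ define the compact convex sets
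\[
P(\mathbf g)=\bigcap_{i=1}^nK_{g_i},\qquad X_J(\mathbf g)=\Big\{y\in P(\mathbf g):\sum_{j\in J}g_j(y)\geq u\Big\}.
\]

\begin{lemma}\label{lem:cont}
Let $\varphi$ be continuous on $\mathcal K^d_\circ$, let $\mathbf g^{(l)}\to\mathbf g$ in $\mathcal G^n$ and let $P(\mathbf g)\in\mathcal K^d_\circ$. Then $P(\mathbf g^{(l)})\to P(\mathbf g)$ in the Hausdorff metric. If the maximum of $\sum_{j\in J}g_j$ over $P(\mathbf g)$ is different from $u$, then $\varphi(X_J(\mathbf g^{(l)}))\to\varphi(X_J(\mathbf g))$.
\end{lemma}

\begin{proof}
Each $g\in\mathcal G$ is positive on $\inter K_g$, and $\{(y,t):y\in K_g,\,0\leq t\leq g(y)\}$ belongs to $\mathcal K_\circ^{d+1}$. The $L^1$-distance of two kernels is the volume of the symmetric difference of these bodies. On $\mathcal K^{d+1}_\circ$ this metric induces the same topology as the Hausdorff metric \cite{SW65}. Hence $g^{(l)}\to g$ implies that the supports are uniformly bounded and that:
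\begin{enumerate}
\item[(i)] if $y_l\in K_{g^{(l)}}$ and $y_l\to y$, then $y\in K_g$ and $\limsup g^{(l)}(y_l)\leq g(y)$;
\item[(ii)] if $y\in\inter K_g$, then $y\in K_{g^{(l)}}$ for large $l$ and $g^{(l)}(y)\to g(y)$.
\end{enumerate}
These properties give the convergence of $P(\mathbf g^{(l)})$. Let $f=\sum_{j\in J}g_j$. By (i), every accumulation point of a sequence $y_l\in X_J(\mathbf g^{(l)})$ lies in $X_J(\mathbf g)$, and the same holds along subsequences. If $\max_{P(\mathbf g)}f<u$, it follows that $X_J(\mathbf g^{(l)})=\emptyset=X_J(\mathbf g)$ for large $l$. If $\max_{P(\mathbf g)}f>u$, the open set $\{y\in\inter P(\mathbf g):f(y)>u\}$ is non-empty by continuity and dense in $X_J(\mathbf g)$ by concavity. By (ii), each of its points eventually lies in $X_J(\mathbf g^{(l)})$. So these convex sets eventually have interior points and converge to $X_J(\mathbf g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
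a) Let $B_{\hat x}(\nu)=D_{\hat x}\varphi(Z_u(\nu)\cap K(\hat x))$. By \eqref{eq:local}, \eqref{eq:Dmoment} and stationarity, $B_{\hat x}(\eta)$ is square integrable. The series \eqref{eq:sigma} and the series obtained from \eqref{eq:fock} for $\int\E[B_{(\mathbf 0,m)}(\eta)^2]\,\Q(\dd m)$ have the same terms up to positive factors. Hence $\sigma_0=0$ if and only if $B_{\hat x}(\eta)=0$ almost surely for $\lambda$-almost all $\hat x$.

The function $B_{\hat x}$ depends only on the points in $S_{K(\hat x)}$, a set of finite measure. It therefore vanishes almost surely if and only if it vanishes on $\lambda^n$-almost all configurations of $n$ points, for every $n\geq0$. For finite $\nu$, \eqref{eq:local} gives $B_{\hat x}(\nu)=\varphi(Z_u(\nu+\delta_{\hat x}))-\varphi(Z_u(\nu))$. As the empty configuration has an empty excursion set, the equivalence with \eqref{eq:degenerate} follows by induction on $n$.

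b) Let $\varphi=\sum_i\alpha_iV_i$ and let $j$ be the least index with $\alpha_j\neq0$. Then $\varphi(P)/V_j(P)\to\alpha_j$ as the diameter of $P\in\mathcal K^d_\circ$ tends to $0$. This is clear for $j=0$ and follows from \eqref{eq:iso} for $j\geq1$. Thus it suffices to prove the first assertion.

Suppose that $\sigma_0=0$. By \eqref{eq:degenerate}, the $n$-th difference of $\varphi(Z_u(\cdot))$ at the empty configuration vanishes almost everywhere. By \eqref{eq:local} this means that
\begin{align}\label{eq:Tn}
T_n(\mathbf g):=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{n-|J|}\varphi(X_J(\mathbf g))=0\qquad\text{for }\mathbf g=(g_{m_i}(\cdot-x_i))_{i\leq n}
\end{align}
and $\lambda^n$-almost all $(\hat x_1,\dots,\hat x_n)$. Let $\mathcal S\subseteq\mathcal G$ be the support of the distribution of $g_m$. It has full measure because $\mathcal G$ is separable. Translation is continuous in $L^1$, so every tuple of translates of a kernel $g\in\mathcal S$ is a limit of tuples $(g_{m_i}(\cdot-x_i))_{i\le n}$ with $(\hat x_1,\dots,\hat x_n)$ outside any prescribed null set.

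We make two geometric observations. Given $K\in\mathcal K^d_\circ$, put $P_x=K\cap(K+x)$ and choose $p,q\in K$ at maximal distance. Then $P_{p-q}=\{p\}$, and $P_x\in\mathcal K^d_\circ$ for $x\in\inter(K-K)$. By compactness, for each $\eps>0$ there is a non-empty open set $U_\eps\subseteq\inter(K-K)$, close to $p-q$, such that $P_x\subseteq B^d(p,\eps)$ for $x\in U_\eps$. We always take $\eps$ so small that
\begin{align}\label{eq:nonzero}
\varphi(P_x)\neq0\qquad\text{for all }x\in U_\eps.
\end{align}
Next, a concave function $M$ on a convex set takes a value $u<\sup M$ only on a Lebesgue null set, because $\{M=u\}$ is contained in the boundary of the convex set $\{M\geq u\}$.

We distinguish three cases, and in each of them $K=K_g$.

\textbf{Case 1:} Some $g\in\mathcal S$ satisfies $\max g\notin\{u/k:k\in\N\}$. For $a,b\in\N_0$ the function
\[
M_{a,b}(x)=\max_{y\in P_x}\big(ag(y)+bg(y-x)\big)
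\]
is concave on $K-K$, with maximum $(a+b)\max g\neq u$. We can thus fix $x\in U_\eps$ with $M_{a,b}(x)\neq u$ for all $a,b$. Put $g_0=0$ and
\[
\chi(a,b)=\varphi\big(\{y\in P_x:g_0(y)+ag(y)+bg(y-x)\geq u\}\big).
\]
Approximate the tuple consisting of $j$ copies of $g$ and $k$ copies of $g(\cdot-x)$ by tuples satisfying \eqref{eq:Tn}. Lemma \ref{lem:cont} yields
\begin{align}\label{eq:mixed}
\sum_{a=0}^j\sum_{b=0}^k(-1)^{j+k-a-b}\binom ja\binom kb\chi(a,b)=0\qquad\text{for all }j,k\geq1.
\end{align}
So all mixed differences of $\chi$ at $(0,0)$ vanish. Since $\chi(0,0)=0$, Newton's interpolation formula gives $\chi(n,n)=\chi(n,0)+\chi(0,n)$ for all $n$. The three convex sets in this identity increase with $n$ and exhaust $\inter P_x$, so they converge to $P_x$. We obtain $\varphi(P_x)=2\varphi(P_x)$, contradicting \eqref{eq:nonzero}.

\textbf{Case 2:} Some $g\in\mathcal S$ with $\max g\leq u$ is not constant on $K$. We avoid maxima equal to $u$ by adding one further translate of $g$. Choose $y_0$ and $\eps$ such that $B^d(y_0,2\eps)\subseteq\inter K$ and $g<\max g$ on this ball. The function
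\[
M_{a,b}(x,z)=\max_{y\in P_x\cap(K+z)}\big(g(y-z)+ag(y)+bg(y-x)\big)
\]
is concave on the convex set where $P_x\cap(K+z)\neq\emptyset$. For $x\in U_\eps$ and $\|z-(p-y_0)\|<\eps$ we have $P_x-z\subseteq B^d(y_0,2\eps)$, and hence $M_{a,b}(x,z)<M_{a,b}(0,0)$. We can therefore fix such a pair $(x,z)$ with $M_{a,b}(x,z)\neq u$ for all $a,b\in\N_0$. Define $\chi$ as before, now with $g_0=g(\cdot-z)$. Since $g_0<u$ on $P_x$, again $\chi(0,0)=0$.

Let $j,k\geq1$, $n=j+k$, and let $\mathbf g$ be the tuple used in Case 1. Approximate $(g_0,\mathbf g)$ by tuples $(g_0',\mathbf g')$ with $T_{n+1}(g_0',\mathbf g')=T_n(\mathbf g')=0$. As $P_x\subseteq\inter K_{g_0}$, eventually $P(\mathbf g')\subseteq K_{g_0'}$. Then the terms not containing the index $0$ cancel in
\[
0=T_{n+1}(g_0',\mathbf g')+T_n(\mathbf g')=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{n-|J|}\varphi(X_{J\cup\{0\}}(g_0',\mathbf g')).
\]
Lemma \ref{lem:cont} applies to each remaining term and gives \eqref{eq:mixed}. The contradiction follows as in Case~1.

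\textbf{Case 3:} Neither of the previous cases occurs. Then for some $k\in\N$ the marks with $g_m=\frac uk\1_{K_m}$ form a set $\MM_k$ of positive measure. Let $n=\max\{k,2\}$. If all marks lie in $\MM_k$, then $T_n(\mathbf g)$ equals $\varphi(P(\mathbf g))$ for $k\geq2$ and $-\varphi(P(\mathbf g))$ for $k=1$. Take $g$ in the support of the distribution of $g_m$ under $\Q(\cdot\mid\MM_k)$, and take $x\in U_\eps$. Approximate $(g(\cdot-x),g,\dots,g)$ by tuples that satisfy \eqref{eq:Tn} and have marks in $\MM_k$. The first part of Lemma \ref{lem:cont} gives $\varphi(P_x)=0$, which contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{Rates of convergence}
We evaluate the quantities of Section \ref{sec:general} for $F_r$. The bound on $\gamma_1+\gamma_2$ is already in \cite{T24}, and we include its short derivation. The point of the lemma is that $\beta$, although it is a third order quantity, is controlled by the second moment of $v$.

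\begin{lemma}\label{lem:terms}
Let $\sigma_0>0$. For large $r$ we have $F_r\in\mathbb D$, $\gamma_1+\gamma_2+\beta\leq Cw_r^{-1/2}$ and, for all $\eps>0$,
\begin{align}\label{eq:Lambda}
\Lambda(\eps)\leq C\int_\MM v\min\{v,w_r\}\min\Big\{1,\frac{v}{\eps\sqrt{w_r}}\Big\}\,\dd\Q.
\end{align}
\end{lemma}

\begin{proof}
Let $a(\hat x)=V_d(K(\hat x)^+\cap W_r^+)$ and $b(\hat x,\hat y)=V_d(K(\hat x)^+\cap K(\hat y)^+\cap W_r^+)$. By Theorem \ref{thm:trapp},
\[
\|D_{\hat x}F_r\|_4\leq Cw_r^{-1/2}a(\hat x),\qquad\|D^2_{\hat x,\hat y}F_r\|_4\leq Cw_r^{-1/2}b(\hat x,\hat y).
\]
Since $V_d(W_r^+)\leq Cw_r$, we have $a(x,m)\leq C\min\{v(m),w_r\}$, and \eqref{eq:transl} gives
\[
\int a(x,m)\,\dd x\leq Cv(m)w_r,\qquad\int b(\hat x,(y,m))\,\dd y=a(\hat x)v(m).
\]
The integrand of $\Lambda(\eps)$ has expectation at most $Cw_r^{-1}a^2\min\{1,a/(\eps\sqrt{w_r})\}$, so \eqref{eq:Lambda} follows. Using $b(\hat x,\hat y)\leq\min\{a(\hat x),a(\hat y)\}$ and $\int v^2\dd\Q<\infty$, we also obtain
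\begin{align}\label{eq:ab}
\int a^2\,\dd\lambda\leq Cw_r,\qquad\int b(\hat x,\hat y)^2\,\lambda(\dd\hat y)\leq\int a(\hat y)b(\hat x,\hat y)\,\lambda(\dd\hat y)\leq Ca(\hat x).
\end{align}
Hence $F_r\in\mathbb D$, and H\"older's inequality gives $\gamma_1^2+\gamma_2^2\leq Cw_r^{-2}\int a^2\dd\lambda\leq C/w_r$.

Fix $\hat x$ and write $a=a(\hat x)$ and $X=D_{\hat x}F_r-h_r(\hat x)$. Then $\|X\|_4\leq Caw_r^{-1/2}$. The Poincar\'e inequality and \eqref{eq:ab} yield $\E X^2\leq Ca/w_r$ and
\[
\Var[X^2]\leq\int\big(2\|X\|_4+\|D_{\hat y}X\|_4\big)^2\|D_{\hat y}X\|_4^2\,\lambda(\dd\hat y)\leq Ca^3/w_r^2.
\]
Moreover $(\E X^2)^2\leq\|X\|_4^2\,\E X^2\leq Ca^3/w_r^2$. Therefore $\E|X|^3\leq(\E X^2\,\E X^4)^{1/2}\leq Ca^2w_r^{-3/2}$. The product $|h_r(\hat x)|\,\E X^2$ obeys the same bound. Integrating over $\hat x$ with \eqref{eq:ab} shows $\beta\leq Cw_r^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
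For linear combinations of intrinsic volumes, $\sigma_0>0$ by Theorem \ref{thm:variance}. By \eqref{eq:Lambda} we have $\Lambda(1)\leq C\ell_r$, and $v\geq1$ implies $\ell_r\geq w_r^{-1/2}$ once $w_r\geq1$. The bound now follows from Theorem \ref{thm:poincare} and Lemma \ref{lem:terms}. Dominated convergence gives $\ell_r\to0$. Finally, $\min\{v^3w_r^{-1/2},v^2\}\leq v^kw_r^{-(k-2)/2}$ for $k\in[2,3]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For $\eps=Tw_r^{-1/2}$, \eqref{eq:Lambda} gives $\Lambda(\eps)\leq C\int v^2\min\{1,v/T\}\,\dd\Q$. Fix $T$ so large that this is at most $\frac1{16}$. Then Theorem \ref{thm:chaos} applies for large $r$, and with Lemma \ref{lem:terms} it proves a).

Since $|h_r|\leq Caw_r^{-1/2}$, the computation leading to \eqref{eq:Lambda} also gives
\[
\Delta_r\leq2\int\min\{h_r^2,|h_r|^3\}\,\dd\lambda\leq C\ell_r\to0.
\]
The term $\Delta_r^2$ in Theorem \ref{thm:chaos} can thus be absorbed, and $c\Delta_r\leq d_K(Y_r,N)\leq C(\Delta_r+w_r^{-1/2})$ for large $r$. Together with a) this proves b).

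If $\varphi$ is integer-valued, then for large $r$ the distribution function of $F_r$ is constant on an open subinterval of $[-1,1]$ of length $1/s_r$. Hence $d_K(F_r,N)\geq cw_r^{-1/2}$, and c) follows from b).
\end{proof}

\subsection{Corollary \ref{cor:volume} and Example \ref{ex:balls}}
For $\varphi=V_d$, Fubini's theorem and stationarity give
\[
h_r(x,m)=s_r^{-1}\int_{W_r}\p(u-g_m(y-x)\leq f_\eta(\mathbf 0)<u)\,\dd y\geq0,
\]
and consequently $\Delta_r\asymp\int\min\{h_r^2,h_r^3\}\,\dd\lambda$.

\begin{proof}[Proof of Corollary \ref{cor:volume}]
We have $h_r(x,m)\leq e(m)/s_r$ and $\int h_r(x,m)\,\dd x=w_re(m)/s_r$, so that $\Delta_r\leq Cw_r^{-1/2}\int e^3\dd\Q$. For fixed $m$, the points $x$ with $K_m+x\subseteq W_r$ form a set of volume $(1+o(1))w_r$, on which $h_r(x,m)=e(m)/s_r$. Fatou's lemma gives $\liminf\sqrt{w_r}\Delta_r\geq c\int e^3\dd\Q$. The claim follows from Theorem \ref{thm:exact} b). For the Boolean model $e(m)=\p(\mathbf 0\notin Z_u)V_d(K_m)$, and this probability is positive.
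\end{proof}

In Example \ref{ex:balls} we have $h_r(x,m)=s_r^{-1}\p(\mathbf 0\notin Z_u)V_d(B^d(x,m)\cap W_r)$, and $v(m)$ is of order $m^d$ for $m\geq1$. Let $B^d(y_r,2\varrho r)\subseteq W_r$ with $\varrho>0$ fixed. If $1\leq m\leq\varrho r$, then $h_r(x,m)\geq cv(m)w_r^{-1/2}$ for $x\in B^d(y_r,\varrho r)$. If $m>\varrho r$ and $x\in B^d(y_r,m/2)$, then $B^d(x,m)\supseteq B^d(y_r,\varrho r/2)$, so $h_r(x,m)\geq c\sqrt{w_r}$. In both cases, for large $r$,
\[
\int\min\{h_r(x,m)^2,h_r(x,m)^3\}\,\dd x\geq c\min\{v(m)^3w_r^{-1/2},v(m)^2,v(m)w_r\}.
\]
The radii $m<1$ contribute $O(w_r^{-1/2})$ to $\ell_r$. Theorem \ref{thm:exact} b) therefore gives $d_K(F_r,N)\geq c\ell_r-Cw_r^{-1/2}$. Since $\int v^3\dd\Q=\infty$, Fatou's lemma shows $\sqrt{w_r}\ell_r\to\infty$. With Theorem \ref{thm:clt} we conclude that $d_K(F_r,N)\asymp\ell_r$. The two explicit rates follow by splitting the integral $\ell_r$ at $v=\sqrt{w_r}$.

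\appendix
\section{Appendix: New Kolmogorov bounds for Poisson functionals}
We prove Theorems \ref{thm:poincare} and \ref{thm:chaos}. In this appendix $c$ and $C$ are absolute constants.

We may assume that $\xi$ is a proper point process. For $t\in[0,1]$ let $\xi_t$ arise from $\xi$ by keeping each point independently with probability $t$. Let $\zeta_t$ be an independent Poisson process with intensity measure $(1-t)\mu$. Then $\xi_t+\zeta_t$ has the law of $\xi$, and we put $P_tF=\E[F(\xi_t+\zeta_t)\mid\xi]$. From \cite[Lemma 20.1 and Theorem 20.2]{LP18} we use that $D_yP_tF=tP_tD_yF$ for square integrable $F$, and that
\begin{align}\label{eq:cov}
\mathrm{Cov}(F,G)=\int_0^1\E\int D_xF\,P_tD_xG\,\mu(\dd x)\,\dd t,\qquad F,G\in\mathbb D.
\end{align}

\subsection{A maximal Poincar\'e inequality}
The key step is that the Poincar\'e inequality survives taking a maximum over partial sums. The proof carries over to the Poisson space the semigroup argument by which Ivanisvili, van Handel and Volberg \cite{IHV20} showed that Rademacher type and Enflo type coincide. For related inequalities for products of Poisson distributions see \cite{G24}.

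\begin{lemma}\label{lem:max}
Let $H_1,\dots,H_n$ be integrable functionals of $\xi$ and let $S_k=\sum_{i\leq k}(H_i-\E H_i)$. Then
\[
\E\max_{k\leq n}|S_k|\leq4\sqrt2\,B,\qquad\text{where }B^2=\E\int\Big(\sum_{i=1}^n|D_yH_i|\Big)^2\mu(\dd y).
\]
\end{lemma}

\begin{proof}
For $a\in\R^n$ let $|a|_1$ and $|a|_\infty$ be the usual norms and let $|a|_*=\max_k|a_1+\dots+a_k|$. For finitely many vectors $a^{(l)}$ and independent uniform signs $\epsilon_l$ we have
\begin{align}\label{eq:type}
\E\Big|\sum_l\epsilon_la^{(l)}\Big|_*\leq2\Big(\sum_l|a^{(l)}|_1^2\Big)^{1/2}.
\end{align}
Indeed, the left-hand side is convex in each $a^{(l)}$. So it suffices to consider extreme points of $|\cdot|_1$-balls, which are multiples of coordinate vectors. Order the vectors by this coordinate. The norm is then at most the maximal absolute partial sum of independent centred real variables, and \eqref{eq:type} follows from Doob's $L^2$-inequality.

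Let $\mu(A)<\infty$, let $a:\mathbb X\to\R^n$ be square integrable and put $\hat\zeta_t=\zeta_t-(1-t)\mu$. If $\zeta_t'$ is an independent copy of $\zeta_t$, then $\zeta_t-\zeta_t'$ is a Poisson process with intensity measure $2(1-t)\mu$ whose points carry independent uniform signs. Jensen's inequality and \eqref{eq:type} give
\begin{align}\label{eq:typePoisson}
\E\Big|\int_Aa\,\dd\hat\zeta_t\Big|_*\leq\E\Big|\int_Aa\,\dd(\zeta_t-\zeta_t')\Big|_*\leq2\Big(2(1-t)\int|a|_1^2\,\dd\mu\Big)^{1/2}.
\end{align}

We may assume $B<\infty$, so that $S_k\in\mathbb D$ for all $k$. For $\alpha>0$ the function $\Psi(z)=\alpha^{-1}\log\sum_k2\cosh(\alpha z_k)$ is convex on $\R^n$. Its gradient is Lipschitz and satisfies
\[
|\nabla\Psi(z)|_1\leq1,\qquad\langle z,\nabla\Psi(z)\rangle\geq\Psi(z)-\Psi(0)\geq|z|_\infty-\alpha^{-1}\log(2n).
\]
The components of $U=\nabla\Psi(S)$ belong to $\mathbb D$, and \eqref{eq:cov} gives
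\begin{align}\label{eq:dual}
\E|S|_\infty-\frac{\log(2n)}{\alpha}\leq\E\langle S,U\rangle=\int_0^1\E\int\langle D_yS(\xi),D_yU(\xi_t+\zeta_t)\rangle\,\mu(\dd y)\,\dd t.
\end{align}
For $t<1$ we condition on $(\xi,\xi_t)$ and apply the Mecke equation to $\zeta_t$. This yields
\[
\E\int_A\langle D_yS(\xi),D_yU(\xi_t+\zeta_t)\rangle\,\mu(\dd y)=\frac1{1-t}\,\E\Big\langle\int_AD_yS(\xi)\,\hat\zeta_t(\dd y),\,U(\xi_t+\zeta_t)\Big\rangle.
\]
We have $|U|_1\leq1$, and $\zeta_t$ is independent of $\xi$. By \eqref{eq:typePoisson} with $a(y)=(D_yH_i(\xi))_{i\le n}$, the right-hand side is therefore at most $2\sqrt2(1-t)^{-1/2}B$. Let $A\uparrow\mathbb X$ using dominated convergence, insert the bound in \eqref{eq:dual}, and let $\alpha\to\infty$.
\end{proof}

\subsection{A Stein identity with a deterministic kernel}
Let $F\in\mathbb D$ be centred with variance $1$, and put $G_x=\int_0^1P_tD_xF\,\dd t$. Then $\E G_x=h(x)$, and Jensen's inequality gives
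\begin{align}\label{eq:jensen}
\E\,\Theta(G_x)\leq\E\,\Theta(D_xF)\qquad\text{for every convex }\Theta.
\end{align}
We define a random signed measure $\kappa$ on $\R$ by
\[
\int\psi\,\dd\kappa=\int G_x\int_0^{D_xF}\psi(s)\,\dd s\,\mu(\dd x)
\]
for bounded measurable $\psi$. It is absolutely continuous and $\E|\kappa|(\R)\leq\E\int(D_xF)^2\mu(\dd x)<\infty$. Let $\bar\kappa=\E\kappa$. By \eqref{eq:cov}, every Lipschitz function $f$ satisfies
\begin{align}\label{eq:stein}
\E[Ff(F)]=\E\int f'(F+s)\,\kappa(\dd s).
\end{align}
In particular $\bar\kappa(\R)=1$. Random kernels of this kind are standard in Stein's method, see \cite{CGS11,CRX21}. Lemma \ref{lem:max} allows us to replace $\kappa$ by $\bar\kappa$ even when $f'$ has a jump.

\begin{lemma}\label{lem:kernel}
Let $M=\sup_{w\in\R}|(\kappa-\bar\kappa)((-\infty,w])|$ and $\Gamma=\frac34\gamma_1+\frac12\gamma_2$. Then, for $\eps>0$,
\[
\E M\leq4\sqrt2\,\Gamma,\qquad\E|\kappa(\R)-1|\leq\Gamma,\qquad\E\int\min\{1,|s|/\eps\}\,|\kappa|(\dd s)\leq\Lambda(\eps).
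\]
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_n$ be disjoint intervals and $H_i=\kappa(A_i)$. Since $\sum_i|\int_a^b\1_{A_i}(s)\,\dd s|\leq|b-a|$,
\[
\sum_i|D_yH_i|\leq\int\big(|G_x||D^2_{x,y}F|+|D_yG_x||D_xF|+|D_yG_x||D^2_{x,y}F|\big)\,\mu(\dd x).
\]
We estimate the three terms as in \cite{LPS16}. For non-negative functionals $X_x$ and $X'_x$, the Jensen and Cauchy--Schwarz inequalities give
\[
\E\Big(\int X_xP_tX_x'\,\mu(\dd x)\Big)^2\leq\int\big(\E[X_{x_1}^2X_{x_2}^2]\;\E[(X'_{x_1})^2(X'_{x_2})^2]\big)^{1/2}\mu^2(\dd(x_1,x_2)).
\]
Moreover $|G_x|\leq\int_0^1P_t|D_xF|\,\dd t$ and $|D_yG_x|\leq\int_0^1tP_t|D^2_{x,y}F|\,\dd t$. By Minkowski's inequality, the three terms have $L^2(\p\otimes\mu)$-norms at most $\gamma_1/2$, $\gamma_1/4$ and $\gamma_2/2$. Thus $B\leq\Gamma$ in Lemma \ref{lem:max}. We take $A_i=(z_{i-1},z_i]$ with $z_0=-\infty$ and let the points $z_i$ exhaust a countable dense set. Monotone convergence gives the first claim. The second is the Poincar\'e inequality for $\kappa(\R)$.

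Let $\Theta$ be the even convex function with $\Theta(0)=0$ and $\Theta''(s)=\min\{1,|s|/\eps\}$. The left-hand side of the third claim is at most $\int\E[|G_x|\Theta'(|D_xF|)]\,\mu(\dd x)$. By convexity,
\[
|G_x|\Theta'(|D_xF|)\leq|D_xF|\Theta'(|D_xF|)+\Theta(G_x)-\Theta(D_xF).
\]
It remains to use \eqref{eq:jensen} and $a\Theta'(a)\leq a^2\min\{1,a/\eps\}$ for $a\geq0$.
\end{proof}

Let $f_z$ be the bounded solution of Stein's equation $f_z'(w)-wf_z(w)=\1\{w\leq z\}-\Phi(z)$, which also defines $f_z'(z)$. Explicitly,
\begin{align}\label{eq:solution}
f_z(w)=\begin{cases}(1-\Phi(z))J(w),&w\leq z,\\ \Phi(z)J(-w),&w>z,\end{cases}\qquad J(w)=\int_0^\infty e^{wt-t^2/2}\,\dd t.
\end{align}
By \cite[Lemma 2.3]{CGS11} we have $|f_z|\leq1$ and $|f_z'|\leq1$, the function $q_z(w)=wf_z(w)$ is increasing, and
\begin{align}\label{eq:q}
|q_z(w+s)-q_z(w)|\leq\min\{1,(|w|+1)|s|\}.
\end{align}
The limits of $q_z$ at $-\infty$ and $\infty$ are $\Phi(z)-1$ and $\Phi(z)$. Hence $q_z'$ is a probability density, and
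\[
f_z'(w)=\1\{w\leq z\}-\int\1\{w\leq y\}\,q_z'(y)\,\dd y.
\]
It follows that $|\int f_z'(F+s)\,(\kappa-\bar\kappa)(\dd s)|\leq2M$, whatever the value of $F$.

We now average over the threshold. For $z\in\R$, $\eps>0$ and a random variable $X$ put
\begin{align*}
\theta(w)&=\frac1\eps\int_z^{z+\eps}f_y'(w)\,\dd y,&\psi_X(s)&=\E\,\theta(X+s),\\
A_X(z)&=\frac1\eps\int_z^{z+\eps}\p(X\leq y)\,\dd y,&\pi_X&=\sup_w\p(w<X\leq w+\eps).
\end{align*}
Stein's equation, \eqref{eq:stein} and Lemma \ref{lem:kernel} give
\begin{align}\label{eq:key}
\Big|A_F(z)-A_N(z)-\int(\psi_F(0)-\psi_F(s))\,\bar\kappa(\dd s)\Big|\leq8\sqrt2\,\Gamma.
\end{align}
Both theorems follow from \eqref{eq:key} by bounding a distance in terms of itself, a device familiar from Bolthausen \cite{B84}.

\subsection{Proofs of the two bounds}
\begin{proof}[Proof of Theorem \ref{thm:poincare}]
Let $\omega=d_K(F,N)$. The function $A_F$ takes values in $[0,1]$ and has Lipschitz constant at most $\pi_F/\eps\leq1+2\omega/\eps$. We have
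\[
\psi_F(s)=A_F(z-s)-A_N(z)+\frac1\eps\int_z^{z+\eps}\E\,q_y(F+s)\,\dd y.
\]
With \eqref{eq:q} and $\E|F|\leq1$ this gives $|\psi_F(s)-\psi_F(0)|\leq(3+2\omega/\eps)\min\{1,|s|\}$. Since $A_F(z-\eps)\leq\p(F\leq z)\leq A_F(z)$, we conclude from \eqref{eq:key} and Lemma \ref{lem:kernel} that
\[
\omega\leq\sup_z|A_F(z)-A_N(z)|+\frac{\eps}{2\sqrt{2\pi}}\leq\Big(3+\frac{2\omega}\eps\Big)\Lambda(1)+8\sqrt2\,\Gamma+\frac\eps4.
\]
Take $\eps=4\Lambda(1)$, which is positive because $F$ is not constant. Then $\omega\leq8\Lambda(1)+16\sqrt2\,\Gamma$, and the first assertion follows.

For the Wasserstein distance it suffices to bound $|\E[f'(F)-Ff(F)]|$ for functions with $|f'|\leq1$ and $|f''|\leq2$ \cite[Lemma 2.4]{CGS11}. By \eqref{eq:stein} this is at most
\[
\E|1-\kappa(\R)|+2\,\E\int\min\{1,|s|\}\,|\kappa|(\dd s)\leq\Gamma+2\Lambda(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
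\emph{Step 1: comparison of $Y$ and $N$.} The characteristic function of $Y$ is
\[
\phi(t)=e^{-t^2/2+R(t)},\qquad R(t)=\int\Big(e^{ith}-1-ith+\frac{t^2h^2}2\Big)\,\dd\mu.
\]
For the function $\Theta$ from the proof of Lemma \ref{lem:kernel}, $\Theta(a)$ lies between $\frac16$ and $\frac12$ times $a^2\min\{1,|a|/\eps\}$. By Jensen's inequality, $\int h^2\min\{1,|h|/\eps\}\,\dd\mu\leq3\Lambda(\eps)\leq\frac14$. Hence $|R(t)|\leq t^2/4$ for $|t|\leq1/\eps$. Let $\Delta'$ and $\Delta''$ be the two integrals in \eqref{eq:Delta}, so that $\Delta=\Delta'+|\Delta''|$. Taylor's formula gives
\begin{align}\label{eq:R}
|R(t)+it^3\Delta''/6|\leq(t^2+t^4)\Delta'.
\end{align}
Esseen's concentration and smoothing inequalities (see \cite[Chapters 1 and 5]{P95}) now yield
\begin{gather}
\pi_Y\leq C\eps\int_0^{1/\eps}|\phi(t)|\,\dd t\leq C\eps,\label{eq:conc}\\
d_K(Y,N)\leq C\int_0^{1/\eps}\frac{|\phi(t)-e^{-t^2/2}|}{t}\,\dd t+C\eps\leq C\int_0^{1/\eps}\frac{|R(t)|}{t}e^{-t^2/4}\,\dd t+C\eps\leq C(\Delta+\eps).\nonumber
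\end{gather}

For the converse, fix a smooth probability density $p$ supported in $[1,2]$. The function $y\mapsto\int e^{ity+t^2/2}p(t)\,\dd t$ is a Schwartz function. Its expectations at $Y$ and $N$ thus differ by at most $Cd_K(Y,N)$, and this difference equals $\int p(t)(e^{R(t)}-1)\,\dd t$. On $[1,2]$ we have $|R|\leq4$ and $|R|\leq C\Delta$, so
\[
\Big|\int p(t)R(t)\,\dd t\Big|\leq C(d_K(Y,N)+\Delta^2).
\]
Since $\cos a-1+a^2/2\geq c\min\{a^2,a^4\}$, taking real parts gives $\Delta'\leq C(d_K(Y,N)+\Delta^2)$. By \eqref{eq:R}, a bound of the same form follows for $|\Delta''|$.

\emph{Step 2: comparison of the kernels.} Define a probability measure $\kappa_0$ by
\[
\int\psi\,\dd\kappa_0=\tau^2\psi(0)+\int h(x)\int_0^{h(x)}\psi(s)\,\dd s\,\mu(\dd x).
\]
Gaussian integration by parts and \eqref{eq:cov} give $\E[Yf(Y)]=\int\E f'(Y+s)\,\kappa_0(\dd s)$ if $f'$ is bounded and continuous. With $f=\eps^{-1}\int_z^{z+\eps}f_y\,\dd y$ we get
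\begin{align}\label{eq:keyY}
A_Y(z)-A_N(z)=\int(\psi_Y(0)-\psi_Y(s))\,\kappa_0(\dd s).
\end{align}
We claim that every bounded $L$-Lipschitz function $\psi$ satisfies
\begin{align}\label{eq:kernels}
\Big|\int\psi\,\dd(\bar\kappa-\kappa_0)\Big|\leq2L\beta.
\end{align}
Both measures have mass $1$, so we may assume $\psi(0)=0$. Put $X_x=D_xF-h(x)$. As $\E G_x=h(x)$, the integral equals $\int\E[G_x\int_{h(x)}^{D_xF}\psi(s)\,\dd s]\,\mu(\dd x)$. The innermost integral differs from $\psi(h(x))X_x$ by at most $LX_x^2/2$, and $|\psi(h(x))|\leq L|h(x)|$. By \eqref{eq:jensen} and H\"older's inequality,
\[
|\E[G_xX_x]|=|\E[(G_x-h(x))X_x]|\leq\E X_x^2,\qquad\E[|G_x|X_x^2]\leq|h(x)|\,\E X_x^2+\E|X_x|^3.
\]
This proves \eqref{eq:kernels}.

\emph{Step 3: comparison of $F$ and $Y$.} Let $\omega=d_K(F,Y)$, and first let $|z|\leq1/\eps$. We write $\mathrm{TV}$ for the total variation of a function on $\R$. Away from $y$ we have $q_y'=f_y''$. By \eqref{eq:solution}, this function is positive, increases on $(-\infty,y)$ and decreases on $(y,\infty)$. As $q_y'(w)=f_y(w)+wf_y'(w)$, its one-sided limits at $y$ are at most $1+|y|$. So its left-continuous version has $\mathrm{TV}(q_y')\leq2(1+|y|)$. From $\theta'=\eps^{-1}(\int_z^{z+\eps}q_y'\,\dd y-\1_{(z,z+\eps]})$ we obtain
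\[
\mathrm{TV}(\theta)\leq2,\qquad\mathrm{TV}(\theta')\leq2(1+|z|+\eps)+2/\eps\leq8/\eps.
\]

Split $\R$ into half-open intervals of length $\eps$. On each of them, $|\theta'|$ is at most its mean plus its variation. Hence $\E|\theta'(Y+s)|\leq10\pi_Y/\eps$, and by \eqref{eq:conc} the function $\psi_Y$ is $C$-Lipschitz.

Furthermore, $|\E f(F)-\E f(Y)|\leq\omega\,\mathrm{TV}(f)$ for every $f$ of bounded variation. Thus $\psi=\psi_F-\psi_Y$ is bounded by $2\omega$ and is $(8\omega/\eps)$-Lipschitz, so that $|\psi(s)-\psi(0)|\leq8\omega\min\{1,|s|/\eps\}$. Combining \eqref{eq:key}, \eqref{eq:keyY}, \eqref{eq:kernels} and Lemma \ref{lem:kernel}, we find
\[
|A_F(z)-A_Y(z)|\leq\Big|\int(\psi(0)-\psi(s))\,\bar\kappa(\dd s)\Big|+C(\Gamma+\beta)\leq8\omega\Lambda(\eps)+C(\Gamma+\beta).
\]
For $|z|>1/\eps$, Chebyshev's inequality gives $|A_F(z)-A_Y(z)|\leq C\eps^2$. Since $\Lambda(\eps)\leq\frac1{16}$, altogether
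\[
\omega\leq\sup_z|A_F(z)-A_Y(z)|+\pi_Y\leq\frac\omega2+C(\Gamma+\beta+\eps),
\]
which is the remaining assertion.
\end{proof}

\end{document}
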